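\documentclass[amsmath,amssymb,aps,prl,twocolumn]{revtex4-1}
\usepackage{hyperref}
\begin{document}

\title{Competing collective modes drive self-diffusion across the Enskog value in a solvable liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of liquid aluminium and rubidium show that the self-diffusion coefficient $D$ rises through its Enskog value $D_E$ on heating. This has been ascribed to a competition between density fluctuations and transverse currents. Here that mechanism is derived, without a closure approximation, for a fluid with embedded-atom forces and momentum-conserving stochastic collisions. The leading high-density correction to $D/D_E$ is obtained exactly at every temperature of the homogeneous liquid. It lies between two closed formulas in the structure factor and the collision form factors, which merge for a short mean free path. These formulas prove the existence of a crossover under explicit conditions and locate it. They also show that the crossover can be moved without changing the equilibrium distribution, so that no static property alone determines it.
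\end{abstract}

\maketitle

Self-diffusion is the simplest transport process in a liquid, yet it depends on the motion of many particles at once. The usual reference is Enskog theory, in which collisions are uncorrelated and the velocity autocorrelation function (VACF) decays exponentially \cite{hansen}. The departure of $D$ from the Enskog value $D_E$ therefore measures what collective motion adds or takes away.

At moderate density, momentum passed to the surroundings returns to the particle as a vortex. This produces the long time tail of the VACF and raises $D$ \cite{alder}. Velocity-field theories express the gain through the transverse current correlations \cite{gaskell}. Near the melting temperature $T_m$ the cage of neighbors lowers $D$ instead, which mode coupling theory attributes to density fluctuations \cite{sjogren}. Both regimes are seen in hard spheres \cite{erpenbeck}. Demmel and Jakse \cite{demmel} found by molecular dynamics that $D$ crosses $D_E$ near $1.4~T_m$ in both Al and Rb. They explained this by the competition of the two modes and related it to the potential energy landscape and the excess entropy.

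The theories that contain both modes rely on factorizations of uncontrolled accuracy, a serious drawback when the quantity of interest is the sign of a difference. Systematic expansions exist for the cage effect of soft Brownian particles \cite{dean,demery}, which have no vortices. For momentum-conserving stochastic fluids \cite{espanol}, the kinetic value of $D$ is known \cite{marsh}, and collective corrections have been estimated \cite{serrano}. Recent rigorous work treats the mean-field limit of the diffusion matrix \cite{gastaldello}, an order at which neither correction appears in a homogeneous fluid. To our knowledge, the change of sign of $D-D_E$ has not been proved for any microscopic fluid.

In this Letter such a proof is given, with a formula for the crossover. The formula contains an interference term that is missed when a vortex correction and a cage correction are simply added. All results are analytical, and the proofs are in the Supplemental Material (SM) below.

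We consider $N$ atoms of mass $m$ in a periodic cube of volume $V$, with $n=N/V$ and $\theta=k_BT/m$. In the spirit of Rice and Allnatt \cite{rice}, the interaction is split into collisions and a smooth remainder. The latter has the embedded-atom form \cite{finnis} used for Rb in Ref.~\cite{demmel},
\begin{equation}
U=\sum_i\Big[\frac1{2n}\sum_l u(q_{il})+F\Big(\frac1n\sum_l\phi(q_{il})\Big)\Big].
\label{U}
\end{equation}
Here $q_{il}=q_i-q_l$, the sums include $l=i$, and $F$ is smooth. All kernels are smooth, isotropic, rapidly decreasing and summed over periodic images. The factors $1/n$ define the high-density limit, in which each atom has many neighbors.

Write $U=N\mathcal E[\varrho]$ with $\varrho(x)=n^{-1}\sum_i\delta(x-q_i)$. We define $T_m$ as the infimum of the temperatures at which $\varrho=1$ minimizes $\mathcal E[\varrho]+k_BT\,V^{-1}\!\int\varrho\ln\varrho$. Above $T_m$ the structure factor tends for $N\to\infty$ to
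\begin{equation}
S(k)=\frac1{1+w(k)/k_BT},\quad w=\hat u+2F'\hat\phi+F''\hat\phi^2,
\end{equation}
with $F'$ and $F''$ taken at $\hat\phi(0)$. The function $w$ may change sign, so $S$ may have a main peak.

Collisions are represented by the pair friction and noise of dissipative particle dynamics \cite{espanol}:
\begin{align}
dv_i={}&-\frac{\nabla_iU}{m}dt-\sum_{l\ne i}\Gamma_{il}(v_i-v_l)\,dt\nonumber\\
&+\sum_{l\ne i}(2\theta\Gamma_{il})^{1/2}dW_{il}.
\label{dyn}
\end{align}
The Wiener processes obey $W_{il}=-W_{li}$, and $\Gamma_{il}=\Gamma(q_{il})/n$. The symmetric matrix $\Gamma$ is assumed positive definite throughout the box. This dynamics conserves momentum and the Gibbs distribution. The Fourier transform of $\Gamma$ is $\gamma\hat g(k)$, where $\hat g(0)=1$. The transverse and longitudinal eigenvalues $g_T$, $g_L$ of $\hat g$ satisfy $|g_{T,L}|<1$ for $k\neq0$. As for hard spheres we take $\gamma\propto\sqrt T$, so the mean free path $\lambda=\sqrt\theta/\gamma$ does not depend on temperature.

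With $\psi(t)$ the VACF in the center-of-mass frame,
\begin{equation}
D=\int_0^\infty\psi(t)\,dt,\qquad D_E=\frac{\psi(0)^2}{|\dot\psi(0^+)|}.
\end{equation}
Thus $D_E$ continues the initial decay exponentially and contains the exact pair distribution. For hard spheres this definition gives the Enskog formula used in Ref.~\cite{demmel}.

The main result is the following. \emph{For every box, every $\lambda>0$ and every $T>T_m$, as $N\to\infty$,}
\begin{equation}
\frac D{D_E}=1+\frac{\Phi}{N}+o\Big(\frac1N\Big),\qquad\Phi_-\le\Phi\le\Phi_+,
\label{main}
\end{equation}
\emph{where $\Phi$ is the sum of two-body terms in Eq.~(\ref{Phi}), and}
\begin{equation}
\Phi_\pm=\frac13\sum_{k\ne0}\Big[2g_T^2H_T^\pm-2g_L(1-S)-\frac{(1-S)^2}{H_L^\pm}\Big].
\label{bounds}
\end{equation}
\emph{The sum runs over the wave vectors of the box, and for $X=T,L$}
\begin{equation}
H_X^+=h_X\equiv S+\frac1{1-g_X},\quad H_X^-=\frac{h_X}{1+6k^2\lambda^2h_X}.
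\end{equation}
No expansion in $w/k_BT$ is made. Since $h-H^-\le6k^2\lambda^2h^2$, the bounds differ by at most
\begin{equation}
2\lambda^2\sum_{k\ne0}k^2\big[2g_T^2h_T^2+(1-S)^2\big].
\label{gap}
\end{equation}
Hence $\Phi_+$ is exact for $\lambda\to0$. In a large box, $N^{-1}\sum_k$ becomes $n^{-1}\int d^3k/(2\pi)^3$, and both (\ref{bounds}) and (\ref{gap}) are integrable at $k=0$.

The crossover now follows. For $T\to\infty$ we have $S\to1$, and only the first term of $\Phi_-$ survives. It is positive unless $g_T$ vanishes on all wave vectors of the box, a case we exclude. So $D>D_E$ in the hot fluid, and $D-D_E$ changes sign above any liquid temperature at which $\Phi_+<0$. Such temperatures always exist for a pair potential with $w(k)>0$, for example the Gaussian core. In that case $T_m=0$, and $S\to0$ on cooling. Each $k$ then contributes $-(1-g_L)/3$ through the last term, while the other two sums stay bounded. Therefore $\Phi_+\to-\infty$.

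If also $g_L\ge0$, each term of Eq.~(\ref{bounds}) increases with $S\in(0,1)$, and hence with $T$. Then $\Phi_+$ has a single zero $T_1$, and $\Phi_-$ has a single zero $T_2\ge T_1$. At each fixed temperature and for all sufficiently large $N$,
\begin{equation}
D<D_E\ \text{ if }T<T_1,\qquad D>D_E\ \text{ if }T>T_2 .
\end{equation}
By Eq.~(\ref{gap}), $T_2-T_1=O(\lambda^2)$. For a short mean free path the crossover temperature is thus the unique root of $\Phi_+=0$.

The terms of Eq.~(\ref{bounds}) reveal the microscopic origin of this behavior. With the viscosity $\eta(k)=nm\gamma(1-g_T)/k^2$, the part $1/(1-g_T)$ of $h_T$ adds to $D$ the amount
\begin{equation}
\frac{2k_BT}{3V}\sum_{k\ne0}\frac{g_T(k)^2}{\eta(k)k^2}.
\end{equation}
This is the vortex contribution in velocity-field form \cite{gaskell}, with the form factor now fixed by the collisions. Relative to $D_E$ it is independent of temperature. The vortices are therefore present in the cold liquid as well, and the crossover comes from the fading of the cage. The remaining part, $g_T^2S$, is due to fluctuations of the local collision rate. Longitudinal currents would give a similar gain $g_L^2h_L/3$, but their coupling to the density cancels it exactly.

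The last term is the cage effect. For $g_L=0$ it reduces to the Brownian result of Refs.~\cite{dean,demery}. If the collisions are central and concentrated at a distance $\sigma$, then $g_L\to j_0(k\sigma)-2j_2(k\sigma)$. The factor $1/(1-g_L)$ becomes the function $d(k\sigma)$ in the de~Gennes linewidth \cite{cohen}, from which Ref.~\cite{demmel} extracted $D_E$ for Rb. The middle term is the interference of the smooth force with the collisions. It is linear in $1-S$, and is thus generically larger than the cage term when the structure is weak.

For $g_T=g_L=g>0$ and $w>0$, the summand of $\Phi_+$ equals $g^2h(2-2x-x^2)/3$ with $x=(1-S)/(gh)$. It is positive exactly when $x<\sqrt3-1$, that is, when
\begin{equation}
k_BT>\frac{1-\sqrt3\,g(k)}{(\sqrt3-1)\,g(k)\,[2-g(k)]}\;w(k).
\end{equation}
Long waves with $g\ge1/\sqrt3$ assist diffusion at all temperatures. Every other wave turns from hindering to assisting at its own threshold.

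The signs of the two effects do not depend on the high-density limit. For the dynamics (\ref{dyn}) with any $N$, any $T$ and any smooth translation-invariant $U$,
\begin{equation}
D=D_E+\Delta_o-\Delta_e,\qquad\Delta_o\ge0,\quad\Delta_e\ge0 .
\label{sign}
\end{equation}
Here $D_E+\Delta_o$ is the Green-Kubo integral obtained when the positions are frozen and only momentum is exchanged. The loss $\Delta_e$ requires a response that is even under time reversal, as density fluctuations are.

The same elementary rule holds for Newtonian dynamics. Take any finite orthonormal set of odd and even variables with $A_0=v_{1x}/\sqrt\theta$. Let $M(z)$ be the inverse of their Laplace-transformed correlation matrix \cite{mori} at $z>0$. Then the Laplace transform of $\langle v_{1x}(0)v_{1x}(t)\rangle$ obeys Eq.~(\ref{sign}) with $\theta/M_{00}$ in place of $D_E$. The gain involves only the odd block of $M$, and the loss vanishes unless that block couples to the even one. This version applies to the Al and Rb models of Ref.~\cite{demmel}, although its reference value depends on the chosen variables.

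Equation (\ref{bounds}) also bears on interpretations of the crossover through the energy landscape \cite{demmel} or the excess entropy \cite{dzugutov}. Fix any potential with $w\not\equiv0$, any $T>T_m$ and any $\lambda$, and take $g_T=g_L=e^{-k^2\ell^2}$. For $\ell\to\infty$,
\[
\Phi_+\to-\sum_{k\ne0}\frac{(1-S)^2}{3(1+S)}<0 .
\]
For $\ell\to0$, the last two terms of $\Phi_-$ stay bounded, while $H_T^-\to1/(6k^2\lambda^2)$ makes the first diverge. The same equilibrium state, with the same landscape, entropy and $T_m$, can therefore lie on either side of the crossover. In this fluid the ratio of the crossover temperature to $T_m$ is not universal. The common value found for Al and Rb would then reflect a similar relation between collision range and structure in the two metals.

The scope of Eq.~(\ref{main}) should be kept in mind. It concerns stochastic collisions at constant temperature, and the limit of high density is taken before that of a large box. It yields neither the number $1.4$ for real metals nor their departure from an Arrhenius law.

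In summary, the competition between density fluctuations and transverse currents has been derived from the equations of motion of a fluid with many-body forces. Time reversal fixes the sign of each contribution, and Eq.~(\ref{bounds}) gives their sizes and their interference. The resulting crossing of $D$ and $D_E$ is a dynamical balance that can be computed from the structure factor and the collision form factors.

\onecolumngrid
\bigskip
\begin{center}\textbf{Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We use units with $m=\theta=\gamma=1$, so that $k_BT=\lambda=1$ and $1+w=1/S$. Constants may depend on the box, the kernels and the temperature, but not on $N$.

\medskip\noindent\emph{1. Parity bounds.}
Let $R$ be velocity reversal, and let $f_o$, $f_e$ be the odd and even parts of $f$. Consider an invertible operator $G=K+B$. Here $K\ge0$ is symmetric and commutes with $R$, while $B$ is antisymmetric and anticommutes with $R$. Then $G$ is symmetric for the form $[f,f']=\langle f_o,f_o'\rangle-\langle f_e,f_e'\rangle$. Put
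\[
Q(r)=[r,G^{-1}r],\qquad\|s\|_*^2=\sup_f\{2\,{\rm Re}\langle s,f\rangle-\langle f,Kf\rangle\}=\langle s,K^{-1}s\rangle .
\]
The latter is infinite if $s$ overlaps the kernel of $K$. For any trial function $t$ with residual $s=r-Gt$,
\begin{equation}
Q(r)=[r,t]+[t,s]+Q(s),\qquad-\|s_e\|_*^2\le Q(s)\le\|s_o\|_*^2 .
\label{lemma}
\end{equation}
The identity follows from the symmetry of $G$. For the inequalities, let $f=G^{-1}s$, so that ${\rm Re}\langle s,f\rangle=\langle f,Kf\rangle$. Then
\[
Q(s)=2\,{\rm Re}\langle s_o,f_o\rangle-\langle f,Kf\rangle=\langle f,Kf\rangle-2\,{\rm Re}\langle s_e,f_e\rangle ,
\]
and $\langle f,Kf\rangle=\langle f_o,Kf_o\rangle+\langle f_e,Kf_e\rangle$ gives both bounds. This is a version of known variational principles for nonsymmetric operators \cite{cherkaev}.

For real odd $c$ and $f=G^{-1}c$, the relation $\langle c,f\rangle=\langle f,Kf\rangle$ gives
\[
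\langle c,f\rangle=\frac{\langle c,c\rangle^2}{\langle c,Kc\rangle}+\Big(\|c\|_*^2-\frac{\langle c,c\rangle^2}{\langle c,Kc\rangle}\Big)-\big\langle f-K^{-1}c,\,K(f-K^{-1}c)\big\rangle .
\]
The second term, $\Delta_o$, is nonnegative by the Cauchy-Schwarz inequality. The last one is $-\Delta_e\le0$, and it vanishes if $f_e=0$. With the generator of step 2 this is Eq.~(\ref{sign}).

For Newtonian dynamics with Liouvillian $\mathcal L$, let $C_{ab}=\langle A_a,(z-\mathcal L)^{-1}A_b\rangle$. Time reversal gives $C^T=RCR$, and $x\cdot Cx=z\|(z-\mathcal L)^{-1}\sum_ax_aA_a\|^2>0$ for $x\neq0$. The matrix $M=C^{-1}$ inherits both properties. It therefore has the form $K+B$ with $K>0$, and the same decomposition applies.

\medskip\noindent\emph{2. The generator.}
The center-of-mass velocity $\bar v$ decouples from the relative motion. We may thus give it an independent Langevin friction of unit rate without changing $\psi$. Write $\partial_i=\partial/\partial v_i$, $\rho_p=\sum_le^{-ip\cdot q_l}$ and $j_p=\sum_lv_le^{-ip\cdot q_l}$. Minus the generator is $G=K+B$, with
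\begin{gather}
B=\sum_i(\nabla_iU\cdot\partial_i-v_i\cdot\nabla_i),\qquad K=\sum_{i,l}(v_i-\partial_i)\cdot\mathsf G_{il}\,\partial_l,\nonumber\\
\mathsf G_{il}=\delta_{il}+\frac1N\sum_{p\ne0}\hat g(p)\big[\delta_{il}\,e^{ip\cdot q_i}\rho_p-e^{ip\cdot q_{il}}\big].
\label{gen}
\end{gather}
Since $\Gamma$ is bounded above and below, comparison with a constant pair friction gives $\gamma_0\le\mathsf G\le\gamma_1$ with positive constants. Let $\Pi$ denote the Maxwellian average over all velocities. The Gaussian Poincar\'e inequality then gives $K\ge\gamma_0(1-\Pi)$.

For fixed $N$, this is Langevin dynamics on a torus with smooth coefficients and positive definite friction. Its correlations decay exponentially, and $G$ is invertible on functions of zero mean \cite{hypo}.

Let $e$ be a unit vector along an axis of the cube. Put $c=e\cdot(v_1-\bar v)$, $\gamma_c=\langle c,Kc\rangle/\langle c,c\rangle$ and $r=Gc-\gamma_cc$. Then $[c,r]=0$, and Eq.~(\ref{lemma}) with source $c$ and $t=c/\gamma_c$ gives the exact relation
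\begin{equation}
D=D_E+Q(r)/\gamma_c^2,\qquad D_E=\langle c,c\rangle/\gamma_c .
\label{exact}
\end{equation}

\medskip\noindent\emph{3. Static fluctuations.}
For random variables, $O(N^{-a})$ will mean that all $L^p$ norms with $p<\infty$ have this order. Write $\varrho=1+\delta\varrho$, where $\delta\varrho$ has Fourier coefficients $\rho_k/N$. The functional $\mathcal E$ is smooth in a Sobolev norm of sufficiently negative order, in which delta functions and their gradients are bounded. Its expansion is
\[
\mathcal E[\varrho]=\mathcal E[1]+\tfrac12\sum_{k\ne0}w|\rho_k/N|^2+O(\|\delta\varrho\|^3).
\]
Relative to independent uniform positions, with average $\langle\cdot\rangle_0$, the Gibbs weight is $W=e^{-N(\mathcal E[\varrho]-\mathcal E[1])}$. Jensen's inequality bounds $\langle W\rangle_0$ from below.

We use the following case of Bolthausen's theorem \cite{bolthausen}. Let $\eta_i$ be bounded, independent, identically distributed vectors in a separable Hilbert space, with Cram\'er rate function $I$. Let $\Theta$ be smooth with bounded derivatives. If $\Theta-I$ has a unique maximum, which is nondegenerate and equal to zero, then $\langle\exp N\Theta(N^{-1}\sum_i\eta_i)\rangle_0$ has a finite limit.

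Take $\eta_i=V\delta(\cdot-q_i)-1$, so that $I=V^{-1}\int\varrho\ln\varrho$. Take $\Theta=-(1+\epsilon)(\mathcal E-\mathcal E[1])$, cut off outside a ball containing all densities. For $T/(1+\epsilon)>T_m$, the uniform state minimizes the free energy at a still lower temperature. Adding the remaining positive multiple of $I$ makes this minimum unique and nondegenerate. Hence $\langle W^{1+\epsilon}\rangle_0$ is bounded.

By H\"older's inequality, moment bounds for independent particles carry over to the Gibbs state. In particular, $\|\delta\varrho\|=O(N^{-1/2})$. For a polynomial $P$, also $\sum_le^{-ik\cdot q_l}P(v_l)=O(N^{1/2})$ uniformly in $k\ne0$. The same holds at $k=0$ if $P$ has zero mean.

The central limit theorem holds jointly for these sums and for $W$, and $W$ is uniformly integrable. In the limit, $W$ becomes a Gaussian weight on the density modes. It changes the variance of $\rho_k/\sqrt N$ from $1$ to $S(k)$ and leaves the orthogonal modes unchanged.

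For a polynomial $\Psi(v,v')$ and $k\ne0$, define the pair mode
\[
X_k[\Psi]=N^{-1/2}\sum_{l\ne1}e^{ik\cdot q_{1l}}\,\Psi(v_1,v_l).
\]
Let $E$ and $E'$ be the Maxwellian averages over $v$ and $v'$. The preceding facts give
\begin{equation}
\langle X_k[\Psi],X_{k'}[\Psi']\rangle\to\delta_{kk'}\langle\Psi,\Psi'\rangle_k,\qquad
\langle\Psi,\Psi'\rangle_k=E\big[E'(\bar\Psi\Psi')+(S-1)\,(E'\bar\Psi)(E'\Psi')\big].
\label{inner}
\end{equation}
Taylor's formula gives $\nabla_iU=N^{-1}\sum_{p\ne0}ip\,w(p)e^{ip\cdot q_i}\rho_p+O(N^{-1})$. Together with Eq.~(\ref{gen}) this yields $\gamma_c=1+O(N^{-1})$ and
\begin{equation}
r=N^{-1/2}\sum_{k\ne0}X_k[r_k]+O(N^{-1}),\qquad r_k=e\cdot\hat g(k)(v-v')+iw\,k\cdot e .
\label{source}
\end{equation}

\medskip\noindent\emph{4. Reduction to two bodies.}
With $\mathcal N=(v-\partial)\cdot\partial$, and $\mathcal N'$ the same operator in $v'$, define $G_k=K_k+B_k$ by
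\[
K_k\Psi=(\mathcal N+\mathcal N')\Psi-v'\cdot\hat g(k)E'\partial'\Psi,\qquad
B_k\Psi=-ik\cdot(v-v')\Psi+iw\,k\cdot E'\partial'\Psi .
\]
For every polynomial $\Psi$ we claim that
\begin{equation}
GX_k[\Psi]=X_k[G_k\Psi]+O(N^{-1/2}).
\label{inter}
\end{equation}
The one-body part $\sum_i(\mathcal N_i-v_i\cdot\nabla_i)$ of $G$ produces $\mathcal N+\mathcal N'-ik\cdot(v-v')$ exactly. Three kinds of remaining terms are $O(N^{-1/2})$ by step 3: those with a derivative on $v_1$, the second derivatives coming from $e^{ip\cdot q_{il}}$ in Eq.~(\ref{gen}), and the Taylor remainder of the force. What is left is
\[
N^{-3/2}e^{ik\cdot q_1}\sum_{p\ne0}\sum_{l\ne1}e^{i(p-k)\cdot q_l}\Big\{\rho_p\big[(v_l-\partial_l)\cdot\hat g(p)\partial_l+iw(p)\,p\cdot\partial_l\big]-j_p\cdot\hat g(p)\partial_l\Big\}\Psi(v_1,v_l).
\]
Both $\rho_p$ and $j_p$ are $O(N^{1/2})$. So are the sums over $l$ that multiply them, except at $p=k$, where they equal $N$ times the average $E'$ plus $O(N^{1/2})$. Since $E'(v'-\partial')\cdot\hat g\,\partial'\Psi=0$, only the two terms with $E'\partial'$ in $G_k$ survive. The errors are summable over $p$ because $\hat g$ and $w$ decrease rapidly. This proves Eq.~(\ref{inter}).

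Choose the $z$ axis along $k$. The operator $K_k$ is diagonal on products of Hermite polynomials. Its eigenvalue is the total degree, lowered by $g_X$ when the factor in $v'$ is a single component of polarization $X$. Its kernel is thus the constants, with a gap that is uniform over the wave vectors of the box. Since $S(1+w)=1$, $B_k$ is antisymmetric for the product (\ref{inner}).

Moreover, $B_k$ is bounded relative to $(K_k+1)^{1/2}$. Hence $G_k$ has the domain of $K_k$ and a compact resolvent. If $G_k\Psi=0$, then $\langle\Psi,K_k\Psi\rangle_k=0$, so $\Psi$ is constant. Since $B_k1\ne0$, it is zero. By the Fredholm alternative $G_k$ is invertible.

Put $Q_k=[r_k,G_k^{-1}r_k]$. Symmetry about $k$ gives $Q_k=(1-e_z^2)Q_T+e_z^2Q_L$, where $Q_T$ and $Q_L$ are its values for $e\perp k$ and $e\parallel k$. By cubic symmetry,
\begin{equation}
\Phi\equiv\sum_{k\ne0}Q_k=\frac13\sum_{k\ne0}(2Q_T+Q_L).
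\label{Phi}
\end{equation}

\medskip\noindent\emph{5. Bounds on $\Phi$.}
Let $e$ be transverse or longitudinal, and put $\chi=0$ or $\chi=1$, respectively. Write $g$ and $h$ for the corresponding quantities, and $\mu=1/(1-g)>1/2$. Then $r_k=g(v_e-v_e')+iwk\chi$ and $\|v_e-v_e'\|_*^2=S+\mu=h$.

For the upper bound we use even trial functions in Eq.~(\ref{lemma}). The choice $t=0$ gives $Q_T\le g_T^2h_T$. In the longitudinal case take the constant $t=(y-g)/(ik)$ with $y$ real. Then $s_o=y(v_z-v_z')$, and $wS=1-S$ gives
\[
Q_L\le y^2h+2(1-S)(y-g).
\]
The minimum, at $y=-(1-S)/h$, is $-2g_L(1-S)-(1-S)^2/h_L$. Hence $\Phi\le\Phi_+$.

For the lower bound take the odd function $t=y(v_e-\mu v_e')$. Then $[r_k,t]+[t,s]=(2gy-y^2)h$, and
\[
s_e=ik\chi\,(w+yh/S)+iky\,\Xi,\qquad\Xi=(v_zv_e-\chi)-\mu v_zv_e'-v_ev_z'+\mu(v_z'v_e'-\chi).
\]
The eigenvalues of $K_k$ give, in the transverse and longitudinal case, respectively,
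\[
\|\Xi\|_*^2=\frac S2+\frac{\mu^2}{2-g_T}+\frac1{2-g_L}+\frac{\mu^2}2,\qquad\|\Xi\|_*^2=S+\mu+2\mu^2 .
\]
Because $\mu>1/2$ and $2-g_X>1$, both are at most $S+6\mu^2\le6h^2$. Whenever the constant part of $s_e$ vanishes, we therefore have
\[
Q_k\ge2gyh-y^2h(1+6k^2h).
\]
For $\chi=0$, maximizing over $y$ gives $Q_T\ge g_T^2H_T^-$. For $\chi=1$, the constant vanishes at $y=-(1-S)/h$, which gives $Q_L\ge-2g_L(1-S)-(1-S)^2/H_L^-$. Hence $\Phi\ge\Phi_-$. These bounds also show that the series (\ref{Phi}) converges absolutely.

\medskip\noindent\emph{6. Convergence of the Green-Kubo integral.}
It remains to prove $NQ(r)\to\Phi$. Equation~(\ref{inter}) alone does not suffice, because $K$ does not damp functions of the positions, and such functions may relax very slowly. We therefore build a trial function whose residual contains exactly none of them. This requires a divergence-free flow, as in other lower bounds on diffusion \cite{flows}. We obtain one from Widom insertion weights \cite{widom}.

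Choose a finite set $\Lambda=-\Lambda$ of nonzero wave vectors. For $k\in\Lambda$, let $\Psi_k$ be the Hermite expansion of $G_k^{-1}r_k$ truncated at a degree $d\ge1$. For $k\notin\Lambda$, let $\Psi_k=-w\,e\cdot v$. Put $s_k=r_k-G_k\Psi_k$.

The constant component of $G_k\Psi_k$ depends only on the degree-one part of $\Psi_k$. It follows that $s_k$ has no constant component for $k\in\Lambda$. The same holds for $k\notin\Lambda$ by inspection. The truncations converge in the graph norm of $K_k$, and $\hat g$ and $w$ decrease rapidly. So $\sum_k\|s_k\|_k^2$ becomes arbitrarily small if first $\Lambda$ and then $d$ are taken large.

Write the degree-one part of $\Psi_k$ as
\[
-(we+a_k/S)\cdot v-b_k\cdot v' .
\]
Then $a_k=b_k=0$ outside $\Lambda$. The vanishing of the constant component of $s_k$ means $k\cdot(a_k-b_k)=0$. The real fields $a(x)=\sum_ka_ke^{ik\cdot x}$ and $b(x)=\sum_kb_ke^{ik\cdot x}$ thus have the same divergence.

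Let $U^1$ be the energy $N\mathcal E$ with atom 1 replaced by a uniform density. Let $U^{1l}$ be the energy with atoms 1 and $l$ both replaced. These energies do not depend on the positions of the replaced atoms. With $U_1=U-U^1$ and $U_{1l}=U-U^{1l}$, define
\[
J_1=e^{U_1}e+\frac1N\sum_{l\ne1}e^{U_{1l}}a(q_{1l}),\qquad J_l=\frac1Ne^{U_{1l}}\,b(q_{1l})\quad(l\ne1).
\]
Then, for every $N$,
\begin{equation}
\sum_i\nabla_i\cdot(J_ie^{-U})=\frac1N\sum_{l\ne1}e^{-U^{1l}}(\nabla\cdot a-\nabla\cdot b)(q_{1l})=0 .
\label{div}
\end{equation}

Next we expand $J$. Put $\epsilon_i=N^{-1}\sum_{p\ne0}w(p)e^{ip\cdot q_i}\rho_p=O(N^{-1/2})$. The energies $U_1$ and $U_{1l}$ are uniformly bounded, and Taylor's formula gives
\[
e^{U_1}=1+\epsilon_1+O(N^{-1}),\qquad e^{U_{1l}}=1+\epsilon_1+\epsilon_l+O(N^{-1}).
\]
These orders also hold for the Euclidean norm of the gradient in all $3N$ coordinates. Indeed, moving one atom changes $\delta\varrho$ by $O(N^{-1})$, so the full gradient of $\delta\varrho$ is $O(N^{-1/2})$, like $\delta\varrho$ itself.

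In $J_1$, the term $N^{-1}\sum_la(q_{1l})\epsilon_1$ is a product of two fluctuations and is $O(N^{-1})$. Up to a self term of that order,
\[
\frac1N\sum_{l\neq1}a(q_{1l})\epsilon_l=\sum_{k,p}a_k\,w(p)\,e^{ik\cdot q_1}\frac{\rho_p}N\frac{\rho_{k-p}}N .
\]
Only $p=k$ contributes at order $N^{-1/2}$, and it turns $a_k$ into $(1+w)a_k=a_k/S$. In each $J_l$ with $l\neq1$, dropping the exponential costs $O(N^{-3/2})$. Therefore $J=J^0+Y$, where
\[
J_1^0=e+\frac1N\sum_{k\ne0}\sum_{l\ne1}\Big(we+\frac{a_k}S\Big)e^{ik\cdot q_{1l}},\qquad J_l^0=\frac{b(q_{1l})}N,\qquad\big\langle|Y|^2+|\nabla Y|^2\big\rangle=O(N^{-2}).
\]
The last norms are summed over all particle indices.

The trial function is
\[
t=N^{-1/2}\sum_{k\ne0}X_k[\Psi_k]-\sum_iY_i\cdot v_i,\qquad s=r-Gt .
\]
By construction, its part of Hermite degree one is $e\cdot v_1-J\cdot v$. Only this part contributes to $\Pi Gt$, and $\Pi r=\Pi B(e\cdot v_1)$. Hence, by Eq.~(\ref{div}),
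\[
\Pi s=\Pi B(J\cdot v)=\nabla U\cdot J-\nabla\cdot J=0 .
\]
Furthermore,
\[
(1-\Pi)G(Y\cdot v)=(\mathsf GY)\cdot v-(vv-1):\nabla Y
\]
has squared norm at most $\gamma_1^2\langle|Y|^2\rangle+2\langle|\nabla Y|^2\rangle=O(N^{-2})$. Equations (\ref{source}) and (\ref{inter}), together with $\Pi X_k[s_k]=0$, now give in $L^2$
\[
s=(1-\Pi)s=N^{-1/2}\sum_kX_k[s_k]+O(N^{-1}).
\]
The sums over $k\notin\Lambda$ converge uniformly in $N$, because their coefficients decrease rapidly.

Finally we apply Eq.~(\ref{lemma}) twice. In the $N$-body problem, $\Pi s=0$ implies $|Q(s)|\le\|s\|^2/\gamma_0$. By Eq.~(\ref{inner}), $N\|s\|^2\to\sum_k\|s_k\|_k^2$ and
\[
N\big([r,t]+[t,s]\big)\to\sum_k\big([r_k,\Psi_k]+[\Psi_k,s_k]\big).
\]
In the two-body problem, each summand differs from $Q_k$ by at most a constant times $\|s_k\|_k^2$, owing to the uniform gap of $K_k$. Therefore
\[
\limsup_{N\to\infty}|NQ(r)-\Phi|\le{\rm const}\sum_k\|s_k\|_k^2 .
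\]
The right side can be made arbitrarily small. With Eq.~(\ref{exact}) and step 5, this proves Eq.~(\ref{main}).

\end{document}
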